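\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cA}{\mathcal A}

\title[Products of boundedly many trees]{Cubulated hyperbolic groups and products of boundedly many trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a cubulated hyperbolic group virtually acts freely on a product of trees in which the number of factors is bounded by the local geometry of the cube complex. More precisely, if $G$ acts properly and cocompactly on a $\delta$-hyperbolic CAT(0) cube complex of degree at most $D$, then a finite-index subgroup of $G$ acts freely, with quasi-isometrically embedded orbits, on a product of at most $D^{300\delta}$ trees. The bound depends neither on $G$ nor on the size of the quotient. The trees are dual to the monochromatic clusters of two random colourings of the hyperplanes, chosen in two successive congruence covers. We do not determine whether one number of trees suffices for all closed hyperbolic $3$-manifolds.
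\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a CAT(0) cube complex. The \emph{degree} of $X$ is the maximal number of edges at a vertex. If the hyperplanes of $X$ are given $k$ colours so that crossing hyperplanes have different colours, then each colour class is dual to a tree, and the $1$-skeleton of $X$ embeds isometrically in the product of these $k$ trees \cite{BV}. Chepoi, Haglund, Niblo and Sageev asked whether bounded degree guarantees an embedding in a finite product of trees; see \cite{CH}.

Chepoi--Hagen showed that the answer is positive in dimension two and negative in general \cite{CH}. Haglund gave a positive answer for hyperbolic complexes \cite{Haglund}. For quasi-isometric embeddings no cubulation is needed: by Buyalo--Dranishnikov--Schroeder, a hyperbolic group $G$ embeds in a product of $\dim\partial G+1$ trees \cite{BDS}. These embeddings are not equivariant, so they produce no group actions.

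Equivariant embeddings come from separability. Dranishnikov--Januszkiewicz constructed them for Coxeter groups \cite{DJ}. For a cubulated hyperbolic group, Agol's theorem \cite{Agol} provides a finite cover that is special in the sense of Haglund--Wise \cite{HW}, and each hyperplane of that cover gives one tree. Bestvina--Bromberg--Fujiwara obtained actions on finite products of quasi-trees for all residually finite hyperbolic groups \cite{BBF}. In these constructions the number of factors depends on the finite quotient supplied by separability.

One may therefore ask whether local control and equivariance can be had together. The difficulty is that a hyperplane is usually infinite. Its image in a large finite cover crosses many other hyperplanes, even when the degree is small. In particular, the number of colours in Agol's colouring argument depends on the size of the compact hyperplanes in an auxiliary quotient. We know of no earlier equivariant bound in terms of degree and hyperbolicity constant alone.

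\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $D\geq2$ and $\delta\geq1$ be integers. Let $G$ act properly and cocompactly on a $\delta$-hyperbolic CAT(0) cube complex $X$ of degree at most $D$. Then there are a finite-index subgroup $G'\leq G$, simplicial $G'$-trees $T_1,\ldots,T_k$ with
\[
 k\leq D^{300\delta},
\]
and a $G'$-equivariant quasi-isometric embedding $X^{(0)}\to T_1\times\cdots\times T_k$. The action of $G'$ on the product is free.
\end{theorem}

Under Gromov's no-square condition, the bound can be read from the vertex links.

\begin{corollary}\label{cor:no-square}
Let $Y$ be a compact connected nonpositively curved cube complex of dimension $d\geq1$. Suppose that every vertex link has at most $D$ vertices, where $D\geq2$, and has no induced cycle of length four. Then a finite-index subgroup of $\pi_1(Y)$ acts freely, with quasi-isometrically embedded orbits, on a product of at most $D^{300d}$ trees.
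\end{corollary}

Our proof allows hyperplanes of the same colour to cross. The connected components of their union, which we call clusters, still define a tree. A geodesic makes progress in this tree when it passes from one cluster to another. We must thus prevent a long geodesic from meeting only one cluster of each colour.

A cluster that crosses a geodesic twice has to connect the two crossings, and hyperbolicity makes this expensive. The connection forces a binary tree of nearby vertices whose leaves are close to distinct hyperplanes of the same colour. Such a configuration is unlikely for a random colouring. This step adapts the multiscale arguments of fractal percolation \cite{CCD,BC}.

An invariant colouring, however, repeats itself, so this estimate is valid only up to a finite scale. We therefore use two colourings. The first leaves a family of exceptional geodesics with arbitrarily small exponential growth rate. A congruence cover of comparatively small degree then separates the hyperplanes along all long exceptional segments, and the second colouring removes these segments. The way we choose the prime defining this cover is standard in the study of residual finiteness growth; see \cite{BM}.

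Closed hyperbolic $3$-manifold groups are cubulated \cite{KM,BW}, and it is natural to ask whether a single value of $k$ works for all of them. We do not settle this question. Theorem~\ref{thm:main} reduces it to finding cubulations of finite covers with uniformly bounded $D$ and $\delta$, which we do not construct.

\subsection{Conventions and organization}

We give the vertex set of $X$ the edge metric $d$, and all geodesics in $X$ are edge paths. The median of three vertices is $m(x,y,z)$, and
\[
 (y|z)_x=\tfrac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr)=d\bigl(x,m(x,y,z)\bigr).
\]
The complex is \emph{$\delta$-hyperbolic} if
\begin{equation}\label{eq:hyp}
 (y|w)_x\geq\min\{(y|z)_x,(z|w)_x\}-\delta
\end{equation}
for all vertices $x,y,z,w$. The \emph{carrier} $N(H)$ of a hyperplane $H$ is the set of endpoints of its dual edges, and $d(x,H)$ means $d(x,N(H))$. We use the standard facts that a geodesic crosses each hyperplane at most once, that carriers are convex, and that convex sets satisfy Helly's property; see \cite{Sageev,CH}. Convexity gives
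\begin{equation}\label{eq:carrier}
 (y|z)_x\geq d(x,H)\qquad\text{for all }y,z\in N(H).
\end{equation}

From now on $X$, $G$, $D$ and $\delta$ are as in Theorem~\ref{thm:main}. We fix
\[
 r=10\delta,\qquad \beta=D^{r+2},\qquad \kappa=220\beta^{22}.
\]
At most $\beta$ vertices, and at most $\beta$ hyperplanes, lie within distance $r$ of a given vertex. A \emph{colouring} is an arbitrary map from the set of hyperplanes to a set of $\kappa$ colours. We shall use $2\kappa$ trees. Since $\beta\geq2^{12}$, we have $2\kappa\leq\beta^{23}\leq D^{300\delta}$.

Section~\ref{sec:clusters} constructs the trees and studies chains of hyperplanes. Section~\ref{sec:sparse} contains the probabilistic estimate. Section~\ref{sec:covers} chooses the two covers and proves Theorem~\ref{thm:main}. Section~\ref{sec:no-square} proves Corollary~\ref{cor:no-square}.

\section{Clusters and chains of hyperplanes}\label{sec:clusters}

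\subsection{The tree of a colour}

Fix a colouring that is invariant under a subgroup $G'\leq G$. For a colour $i$, let $Z_i\subset X$ be the union of the hyperplanes of that colour.

\begin{definition}
The components of $Z_i$ are the \emph{clusters} of colour $i$, and the components of $X\setminus Z_i$ are its \emph{cells}. Let $T_i$ be the bipartite graph on the clusters and cells in which a cluster is joined to each cell whose closure meets it. For a vertex $x$ of $X$, let $f_i(x)$ be the cell containing $x$.
\end{definition}

The group $G'$ acts on $T_i$, and $f_i$ is equivariant.

\begin{lemma}\label{lem:tree}
The graph $T_i$ is a tree. Suppose that a geodesic from $x$ to $y$ crosses hyperplanes of colour $i$ belonging, in order, to the clusters $Z^1,\ldots,Z^m$. Then
\[
 2\,\#\{j:Z^j\neq Z^{j+1}\}\leq d_{T_i}\bigl(f_i(x),f_i(y)\bigr)\leq 2m.
\]
\end{lemma}

\begin{proof}
The cells, together with small disjoint open neighborhoods of the clusters, form a cover of $X$ by connected open sets. Its nerve is $T_i$. Hence $T_i$ is connected and $\pi_1(X)$ surjects onto $\pi_1(T_i)$, so $T_i$ is a tree.

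The geodesic determines a walk $C^0,Z^1,C^1,\ldots,Z^m,C^m$ in $T_i$. The cells $C^j$ are distinct, since any two are separated by a hyperplane of colour $i$. Delete the backtrack $Z^j,C^j,Z^{j+1}$ whenever $Z^j=Z^{j+1}$. The remaining walk does not backtrack, so it is a geodesic. Both inequalities follow.
\end{proof}

\begin{definition}
A \emph{chain} from $a$ to $a'$ consists of distinct hyperplanes $H_1,\ldots,H_n$ of one colour, with $n\geq1$, and vertices $a=z_0,z_1,\ldots,z_n=a'$ such that $z_{j-1},z_j\in N(H_j)$.

A geodesic segment $\tau$ is \emph{spanned} if, for every colour crossed by $\tau$, there is a chain of that colour whose ends are joined by a geodesic containing $\tau$.
\end{definition}

A subsegment of a spanned segment is spanned. The next proposition reduces the main theorem to a statement about such segments.

\begin{proposition}\label{prop:reduction}
Let $c_1,c_2$ be $G'$-invariant colourings, and let $\ell\geq1$. Suppose that no segment of length $\ell$ is spanned for both. Then the maps $f_i$, taken over all $2\kappa$ colours, define an equivariant quasi-isometric embedding of $X^{(0)}$ in a product of $2\kappa$ trees.
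\end{proposition}

\begin{proof}
Put $\ell'=(4\kappa+1)(\ell+1)$, and let $\sigma$ be a geodesic segment of length $\ell'$. We claim that $\sigma$ crosses two different clusters of some colour.

Suppose not. Remove from $\sigma$ the first and last edge of each of the $2\kappa$ colours that occurs on it. What remains contains a segment $\tau$ of length $\ell$. If $\tau$ crosses a colour, then the first and last edges of that colour lie on opposite sides of $\tau$, and their hyperplanes belong to one cluster. Join these hyperplanes by a shortest sequence of hyperplanes of that colour in which consecutive members cross. This gives a chain whose ends lie on $\sigma$, on opposite sides of $\tau$. Thus $\tau$ is spanned for both colourings, a contradiction.

By the claim and Lemma~\ref{lem:tree},
\[
 2\lfloor d(x,y)/\ell'\rfloor\leq\sum_i d_{T_i}\bigl(f_i(x),f_i(y)\bigr)\leq4\,d(x,y).\qedhere
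\]
\end{proof}

\subsection{Witness trees}

\begin{definition}
A \emph{witness tree} is a finite rooted tree in which every node has zero or two children, with the following data.
\begin{enumerate}
\item Each node is placed at a vertex of $X$, and a child is within distance $r/2$ of its parent.
\item Each leaf is labelled by a hyperplane within distance $r$ of it. These hyperplanes are distinct and have the same colour.
\end{enumerate}
\end{definition}

The placement need not be injective. The subtree below any node is again a witness tree.

\begin{lemma}\label{lem:witness}
Given a chain from $a$ to $a'$ and a vertex $x$ with $(a|a')_x=0$, there is a witness tree rooted at $x$ whose labels belong to the chain.
\end{lemma}

\begin{proof}
We use induction on the length $n$ of the chain. If one of its hyperplanes is within distance $r$ of $x$, take a tree with one node. Otherwise $d(x,z_t)>r$ and $(z_{t-1}|z_t)_x>r$ for all $t$, by \eqref{eq:carrier}.

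Let $i$ be the least index with $(a|z_i)_x\leq r/2$, and let $j$ be the greatest index with $(z_j|a')_x\leq r/2$. Then $i>0$ and $j<n$. Applying \eqref{eq:hyp} to $a,z_{i-1},z_i$ gives $(a|z_i)_x>r/2-\delta$. If $j<i$, then $(z_i|a')_x>r/2$, and hence $(a|a')_x>r/2-2\delta>0$. This is false, so $i\leq j$.

The subchains from $a$ to $z_i$ and from $z_j$ to $a'$ are therefore shorter than the given chain and have no common hyperplane. By induction, they give witness trees rooted at $m(x,a,z_i)$ and $m(x,z_j,a')$. Both roots are within distance $r/2$ of $x$. Make them the children of a new root at $x$.
\end{proof}

\subsection{Slabs}

We shall use witness trees at many points simultaneously, and we need their labels to be different. Let $x$ be a vertex of a geodesic $\tau$, at distance at least $r$ from its ends. Let $x^-$ and $x^+$ be the vertices of $\tau$ at distance $r$ before and after $x$. The \emph{slab} at $x$ is
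\[
 S_\tau(x)=\{z:(z|x^-)_x<4\delta\ \text{ and }\ (z|x^+)_x<4\delta\}.
\]

\begin{lemma}\label{lem:slabs}
The slabs $S_\tau(x)$ and $S_{\tau'}(y)$ are disjoint in each of the following cases.
\begin{enumerate}
\item $\tau=\tau'$ and $d(x,y)\geq r$.
\item Both geodesics start at a vertex $o$, and $d(o,x),d(o,y)\geq(x|y)_o+r$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, $(y|x^\pm)_x=r$ for one choice of sign. In the second,
\[
 d(x,y)\geq(o|y)_x=d(o,x)-(x|y)_o\geq r,\qquad (o|x^-)_x=r,
\]
so $(y|x^-)_x\geq r-\delta$. In either case, \eqref{eq:hyp} shows that $(z|y)_x<5\delta$ for $z\in S_\tau(x)$. By symmetry, $(z|x)_y<5\delta$ for $z\in S_{\tau'}(y)$. A common vertex would give
\[
 d(x,y)=(z|y)_x+(z|x)_y<10\delta=r,
\]
which is impossible.
\end{proof}

\begin{lemma}\label{lem:local-witness}
Let $\tau$ be spanned, and let $I$ be a set of $\beta+1$ colours crossed by $\tau$. Let $x\in\tau$ be at distance at least $r$ from its ends. Then there is a witness tree with colour in $I$, rooted within distance $2\delta$ of $x$, such that the carrier of every label lies in $S_\tau(x)$.
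\end{lemma}

\begin{proof}
Some colour in $I$ has no hyperplane within distance $r$ of $x$. Take a chain $z_0,\ldots,z_n$ of that colour whose ends are joined by a geodesic containing $\tau$. Orient it so that $(z_0|x^-)_x=(z_n|x^+)_x=r$.

Let $i$ be the last index with $(z_i|x^-)_x\geq3\delta$, and let $j\geq i$ be the first index with $(z_j|x^+)_x\geq3\delta$. Since $(x^-|x^+)_x=0$, two applications of \eqref{eq:hyp} give $(z_i|z_j)_x\leq2\delta$. By \eqref{eq:carrier}, it follows that $j\geq i+2$.

Consequently, the carrier of each hyperplane of the subchain from $z_i$ to $z_j$ contains a vertex $z_t$ with $i<t<j$. This vertex satisfies $(z_t|x^\pm)_x<3\delta$. Any vertex $z$ of the same carrier has $(z|z_t)_x>r$, so \eqref{eq:hyp} gives $(z|x^\pm)_x<4\delta$. Now apply Lemma~\ref{lem:witness} to this subchain and the vertex $m(x,z_i,z_j)$.
\end{proof}

\section{Sparse colourings}\label{sec:sparse}

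\subsection{The probabilistic estimate}

An \emph{$r$-path} is a finite sequence of vertices in which consecutive terms are at distance at most $r$. It \emph{visits} a hyperplane if one of its terms is within distance $r$ of that hyperplane.

\begin{definition}
A set of $m\geq1$ hyperplanes is \emph{dense} if an $r$-path with at most $20m$ terms visits all of them. It is \emph{$G'$-separated} if its members lie in distinct $G'$-orbits.

A $G'$-invariant colouring is \emph{$(G',K)$-sparse} if every dense, $G'$-separated set of hyperplanes that uses at most $\beta+1$ colours has fewer than $K$ members.
\end{definition}

\begin{proposition}\label{prop:random}
Suppose that $G'\leq G$ has $V<\infty$ orbits of vertices. Then there is a $(G',K)$-sparse colouring with $K=\lceil\log_2V\rceil+\kappa+2$.
\end{proposition}

\begin{proof}
Colour the $G'$-orbits of hyperplanes independently and uniformly at random. By repeating a vertex, we may assume that the path for a dense set of size $m$ has exactly $20m$ terms. Up to the action of $G'$, the number of such sets is therefore at most
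\[
 V\beta^{20m}\binom{20m\beta}{m}\leq V(55\beta^{21})^m.
\]
The colours in a separated set are independent. Such a set uses at most $\beta+1$ colours with probability at most $2^\kappa(2\beta/\kappa)^m$. Since $55\beta^{21}\cdot2\beta/\kappa=1/2$, the colouring fails to be sparse with probability at most
\[
 \sum_{m\geq K}V2^{\kappa-m}=V2^{\kappa+1-K}<1.\qedhere
\]
\end{proof}

The number of colours does not depend on $V$. The size of the quotient enters only through $K$.

\subsection{Truncating witness trees}

A witness tree may be so deep that its labels are not separated. We show that it can be cut off at depth $O(\log K)$ while retaining a definite proportion of leaves.

Let $J=J(K)$ be the least integer such that $(4/3)^J>1+32K^2$, and put
\[
 \rho(K)=(J+2)r.
\]
We say that $G'$ \emph{separates to radius $R$} if, for every vertex $x$, the hyperplanes within distance $R$ of $x$ form a $G'$-separated set.

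\begin{lemma}\label{lem:truncate}
Suppose that the colouring is $(G',K)$-sparse and that $G'$ separates to radius $\rho(K)$. For every witness tree there is an integer $j$, with $J<j\leq2J$, such that at least one quarter of the nodes of depth at most $j$ are leaves of the full tree.
\end{lemma}

\begin{proof}
Let $n_j$ be the number of nodes of depth $j$, and put $N_j=n_0+\cdots+n_j$. We prove the assertion together with the inequality
\begin{equation}\label{eq:thin}
 N_J<4K,
\end{equation}
by induction on the number of nodes. Both are clear for a tree with one node.

In general, \eqref{eq:thin} holds for the subtree below each node other than the root. Applying it twice, we see that each child of the root has fewer than $16K^2$ descendants within $2J$ generations, counting the child itself. Hence
\[
 N_{2J}\leq1+32K^2<(4/3)^J.
\]
If $n_j>N_j/4$, then $N_j>\frac43N_{j-1}$. This cannot hold for every $j$ with $J<j\leq2J$, so choose such a $j$ with $n_j\leq N_j/4$.

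The tree truncated at depth $j$ has $(N_j+1)/2$ nodes without children. At most $n_j$ of them fail to be leaves of the full tree. It thus contains $m\geq N_j/4$ leaves of the full tree, as asserted.

A closed walk around the truncated tree is an $r$-path with $2N_j-1<8m$ terms, so the labels of these leaves form a dense set. They have one colour and lie within distance $(J+1)r$ of the root, so they are separated. Sparseness gives $m<K$. Therefore $N_J\leq N_j\leq4m<4K$, which proves \eqref{eq:thin}.
\end{proof}

\begin{proposition}\label{prop:local}
Assume the hypotheses of Lemma~\ref{lem:truncate}, and let $\tau$, $I$ and $x$ be as in Lemma~\ref{lem:local-witness}. Then there is a nonempty set $\cA_x$ of hyperplanes with the following properties.
\begin{enumerate}
\item Its members have colours in $I$ and lie within distance $\rho(K)$ of $x$.
\item Their carriers lie in $S_\tau(x)$.
\item They are all visited by an $r$-path from $x$ to $x$ with at most $9|\cA_x|$ terms.
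\end{enumerate}
\end{proposition}

\begin{proof}
Truncate the tree of Lemma~\ref{lem:local-witness} at the depth given by Lemma~\ref{lem:truncate}. Let $\cA_x$ consist of the labels that remain. They lie within distance $2\delta+Jr+r\leq\rho(K)$ of $x$. For the path, start at $x$, walk around the truncated tree, and return to $x$.
\end{proof}

\section{Congruence covers and the two colourings}\label{sec:covers}

\subsection{Hyperplanes as integer matrices}

We use the following consequence of the theorems of Agol and Haglund--Wise.

\begin{theorem}[\cite{Agol,HW}]\label{thm:special}
Let a hyperbolic group $G$ act properly and cocompactly on a CAT(0) cube complex $X$. Then $G$ has a torsion-free finite-index subgroup $G_0$ that embeds in a finitely generated right-angled Coxeter group $W$, in such a way that $X$ embeds $G_0$-equivariantly as a convex subcomplex of the Davis complex of $W$.
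\end{theorem}

Fix these data, and regard $W$ as a subgroup of $\GL_n(\mathbb Z)$ by its Tits representation. Distinct hyperplanes of $X$ extend to distinct walls of the Davis complex. Each hyperplane $H$ thus determines a reflection $s_H\in\GL_n(\mathbb Z)$. The map $H\mapsto s_H$ is injective, and
\[
 s_{gH}=gs_Hg^{-1}\qquad(g\in G_0).
\]
Fix a vertex $x_*$. The word length of $s_H$ is at most $2d(x_*,H)$ plus a constant. Hence, for some $A\geq2$, all entries of $s_H$ have absolute value at most
\begin{equation}\label{eq:entries}
 A^{d(x_*,H)+1}.
\end{equation}

For a prime $p$, let $G_0(p)$ be the kernel of reduction modulo $p$ on $G_0$. It is normal, of index at most $p^{n^2}$. If $s_H\not\equiv s_{H'}\pmod p$, then $H$ and $H'$ lie in distinct $G_0(p)$-orbits. This incongruence is preserved when both hyperplanes are translated by an element of $G_0$.

The implied constants in this section may depend on $G$, $X$ and the data just fixed. They affect the index of the final subgroup, but not the number of colours.

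\subsection{The first colouring}

\begin{proposition}\label{prop:first}
There are a finite-index subgroup $G_1\leq G_0$, a $G_1$-invariant colouring $c_1$, a positive multiple $L$ of $r$, and a number $B\geq2$ with
\begin{equation}\label{eq:entropy}
 n^2\log_2B<L/r,
\end{equation}
such that the following holds. For every vertex $o$, at most $B$ vertices occur at time $L$ on the $c_1$-spanned segments of length $3L$ starting at $o$.
\end{proposition}

\begin{proof}
Let $L$ be a large multiple of $r$. By \eqref{eq:entries}, cocompactness and Bertrand's postulate, there is a prime $p_1=e^{O(L)}$ such that $G_1=G_0(p_1)$ separates to radius $3L$. Proposition~\ref{prop:random} gives a $(G_1,K_1)$-sparse colouring $c_1$ with $K_1=O(L)$. Put $B=2^\kappa\beta K_1$. Both $\log B$ and $\rho(K_1)$ are $O(\log L)$. We may therefore fix $L$ so that \eqref{eq:entropy} holds and $L\geq\max\{\rho(K_1),2\beta\}$.

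Suppose that the conclusion fails at $o$. Then there are more than $2^\kappa K_1$ spanned segments of length $3L$ from $o$ whose vertices at time $L$ are at pairwise distance greater than $4\delta$. Assign a set of colours to each segment: all the colours it crosses if there are at most $\beta$, and some $\beta+1$ of them otherwise. At least $K_1$ segments receive the same set $I$. We call these the \emph{legs}.

If $y,y'$ are the vertices at time $L$ on distinct legs, then $(y|y')_o<L-2\delta$. Two applications of \eqref{eq:hyp} give
\begin{equation}\label{eq:diverge}
 (x|x')_o<L
\end{equation}
for any vertices $x,x'$ on these legs at times at least $L$. In each of the following two cases, we construct a dense set of at least $K_1$ hyperplanes that have colours in $I$ and lie within distance $3L$ of $o$. Such a set is $G_1$-separated and contradicts sparseness.

\smallskip
\noindent\emph{Case 1: $|I|=\beta+1$.}
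On each leg, apply Proposition~\ref{prop:local} at the $L/r$ times
\[
 L+r,\ L+2r,\ \ldots,\ 2L.
\]
By Lemma~\ref{lem:slabs} and \eqref{eq:diverge}, all the resulting sets $\cA_x$ are pairwise disjoint. Their union $\cA$ has at least $L/r$ members for each leg. Travel along each leg to time $2L$ and back in steps of length $r$, inserting the paths of Proposition~\ref{prop:local} on the way out. The travel uses at most $5L/r$ terms for each leg. The resulting $r$-path visits $\cA$ and has at most $14|\cA|$ terms. Thus $\cA$ is the required set.

\smallskip
\noindent\emph{Case 2: $|I|\leq\beta$.}
Consider the $L$ hyperplanes crossed by one leg between times $2L$ and $3L$, and let $y$ be its vertex at time $2L$. Suppose that one of them, $H$, also crosses another leg. Then $H$ separates $o$ from the endpoints of both legs, and hence from the median of $o$ and these endpoints. By \eqref{eq:diverge}, its carrier contains a vertex $z$ with $d(o,z)<L$. It also contains a vertex $x$ of the first leg at time at least $2L$. We have
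\[
 (o|x)_y=0,\qquad (o|z)_y\geq d(o,y)-d(o,z)>L>\delta.
\]
By \eqref{eq:hyp} and \eqref{eq:carrier}, $d(y,H)\leq(z|x)_y\leq\delta$. There are at most $\beta$ such hyperplanes.

Each leg therefore crosses at least $L-\beta\geq L/2$ hyperplanes that cross no other leg. Travelling to the end of each leg and back in steps of length $r$ visits all of them, and uses at most $7L/r\leq L$ terms for each leg. Their union is the required set.
\end{proof}

\subsection{The second colouring}

\begin{proposition}\label{prop:second}
There are a finite-index subgroup $G_2\leq G_1$, a $G_2$-invariant colouring $c_2$, and an integer $\ell\geq1$ such that no segment of length $\ell$ is spanned for both $c_1$ and $c_2$.
\end{proposition}

\begin{proof}
Keep $L$, $B$, $G_1$ and $c_1$ fixed. Let $q$ be a large integer, and put
\[
 \ell=(q+2)L,\qquad R=\lceil\sqrt q\rceil.
\]
All asymptotic estimates below refer to $q\to\infty$.

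Let $F$ be a finite set of representatives for the $G_1$-orbits of vertices. The \emph{itinerary} of a segment of length $\ell$ is the sequence of its vertices at times $0,L,\ldots,qL$. By Proposition~\ref{prop:first}, the $c_1$-spanned segments of length $\ell$ starting in $F$ have at most $|F|B^q$ itineraries.

List all pairs of distinct hyperplanes that lie within distance $R$ of the same one of these itineraries, or within distance $R$ of the same vertex of $F$. The number of pairs is at most
\[
 2|F|B^q\bigl((q+1)D^{R+2}\bigr)^2=B^qe^{o(q)}.
\]
For each pair $H,H'$, choose a nonzero entry of $s_H-s_{H'}$. By \eqref{eq:entries}, its absolute value is at most $e^{O(q)}$. The product $P$ of the chosen entries satisfies $\log|P|\leq B^qe^{o(q)}$. By Chebyshev's estimate, the least prime not dividing a nonzero integer $P$ is $O(1+\log|P|)$. Thus there is a prime
\[
 p_2\leq B^qe^{o(q)}
\]
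that divides none of the chosen entries.

Set $G_2=G_1\cap G_0(p_2)$. The hyperplanes within distance $R$ of any listed itinerary form a $G_2$-separated set. Since $G_2$ is normal in $G_1$, it also separates to radius $R$. It has at most $|F|p_2^{n^2}$ orbits of vertices. Proposition~\ref{prop:random} therefore gives a $(G_2,K_2)$-sparse colouring $c_2$ with
\[
 K_2\leq qn^2\log_2B+o(q).
\]
In particular, $\rho(K_2)=O(\log q)$. By \eqref{eq:entropy}, we may fix $q$ so large that
\begin{equation}\label{eq:q}
 K_2\leq qL/r-1,\qquad L+\rho(K_2)\leq R.
\end{equation}

Suppose that a segment of length $\ell$ is spanned for both colourings, and let $\tau$ be its initial part of length $qL$. Since $c_1$ is $G_1$-invariant, the itinerary is a $G_1$-translate of a listed one. By normality of $G_2$, the hyperplanes within distance $R$ of this itinerary form a $G_2$-separated set. By \eqref{eq:q}, this set includes all hyperplanes within distance $\rho(K_2)$ of $\tau$.

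If $\tau$ crosses at most $\beta$ colours of $c_2$, its $qL$ hyperplanes form a dense separated set, contradicting sparseness. Otherwise, choose $\beta+1$ of these colours and apply Proposition~\ref{prop:local} at the times $r,2r,\ldots,qL-r$. The resulting sets are disjoint by Lemma~\ref{lem:slabs}. Their union is separated and has at least $qL/r-1\geq K_2$ members. Concatenating their $r$-paths shows that it is dense. This again contradicts sparseness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $G'=G_2$. Both $c_1$ and $c_2$ are $G'$-invariant. Propositions~\ref{prop:second} and~\ref{prop:reduction} give an equivariant quasi-isometric embedding of $X^{(0)}$ in a product of $2\kappa\leq D^{300\delta}$ trees. The stabilizer of a point of this product has bounded orbits in $X$, so it is finite. It is trivial because $G'$ is torsion-free.
\end{proof}

\section{Cube complexes with the no-square condition}\label{sec:no-square}

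For Corollary~\ref{cor:no-square}, it remains to bound the hyperbolicity constant. The estimate is standard, and we include the argument for our convention \eqref{eq:hyp}.

\begin{lemma}\label{lem:no-square}
A CAT(0) cube complex of dimension $d$ whose vertex links have no induced four-cycles is $d$-hyperbolic.
\end{lemma}

\begin{proof}
We first show that there are no disjoint hyperplanes $H_1,H_2$ that both cross two disjoint hyperplanes $H_1',H_2'$. Otherwise, choose such a configuration with the fewest hyperplanes separating the members of the two pairs. A hyperplane separating $H_1$ from $H_2$ crosses both $H_1'$ and $H_2'$, so it could replace $H_2$. Hence there is none, and the carriers of $H_1$ and $H_2$ meet. The same holds for the other pair. By Helly's property, all four carriers have a common vertex. The four dual edges at this vertex give an induced four-cycle in its link, a contradiction.

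Now take four vertices. For each of the three partitions into two pairs, count the hyperplanes separating one pair from the other. Write the counts as $a\geq b\geq c$. Hyperplanes belonging to different partitions cross. Any $d+1$ hyperplanes include two disjoint ones, so the preceding paragraph gives $b\leq d$.

Let $t$ be the number of hyperplanes separating one of the four vertices from the other three. The three sums of opposite distances are $t+2(a+b)$, $t+2(a+c)$ and $t+2(b+c)$. The two largest differ by $2(b-c)\leq2d$, which is \eqref{eq:hyp} with $\delta=d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:no-square}]
Apply Lemma~\ref{lem:no-square} and Theorem~\ref{thm:main} to the universal cover of $Y$.
\end{proof}

\begin{remark}
Passing to a finite-index subgroup is necessary in Theorem~\ref{thm:main}. A cocompact hyperbolic triangle reflection group acts properly and cocompactly on a CAT(0) cube complex \cite{NR}, but each of its actions on a tree has a fixed point \cite{Serre}. We make no claim that the index or the quasi-isometry constants depend only on $D$ and $\delta$. The trees need not be locally finite, and the exponent $300$ has not been optimized.
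\end{remark}

\end{document}
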